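\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sequential Auctions with Hidden Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When items are sold one at a time, bidders who want several of them can deter each other from competing. The price of anarchy of sequential first price auctions is known to grow linearly with the number of items that a bidder wants, but the examples showing this rely on outcomes being public. We determine how much of the loss can be removed by hiding them. Suppose that the items are identical, that bidders have decreasing marginal values for at most $d$ items and do not overbid, and that each bidder is told only whether she won. We show that the Bayes-Nash price of anarchy is at most $12\sqrt d$, for any number of bidders and arbitrarily correlated types. When bids have a minimum increment, even an exponentially small one, this is tight for sequential equilibria with three additive bidders. For a fixed increment, announcing the bids with a delay of $D$ rounds gives a price of anarchy of $\Theta(\sqrt d+d/D)$. For $m$ heterogeneous items and submodular bidders whose marginal values differ across items by a factor of at most $\kappa$, the price of anarchy with hidden outcomes is $\Theta(\min\{m,\sqrt{\kappa m}\})$. The upper bounds use a deviation that lasts many rounds and is noticed only by bidders whose values are too low to punish it.
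\end{abstract}

\section{Introduction}

Many markets consist of a long series of single-item auctions among the same bidders. Advertising impressions are a familiar example. Each auction is simple, but a bidder's actions today affect how her competitors bid tomorrow, and this makes the series much less efficient than its parts.

The extent of the problem is well understood when outcomes are public. If each bidder wants one item, sequential first price auctions achieve a constant fraction of the optimal welfare \cite{PST,ST}. Beyond that case the results are negative. Feldman, Lucier and Syrgkanis \cite{FLS} showed that the price of anarchy grows linearly with the size of the bundles in the optimal allocation. Hassidim and Mansour \cite{HM} gave a linear lower bound even for identical items and additive bidders. In the example of \cite{FLS}, two strong bidders leave almost all of the items to weaker ones. If either of them takes an item, the other responds with a price war, so a deviation is worth only one item.

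Such a threat requires that the rival find out about the deviation, and the seller has some control over this. She must tell a bidder whether she won, but she need not say who else did, or at what price. Bergemann and H\"orner \cite{BH} asked whether repeated first price auctions should be transparent. They found an efficient equilibrium under this \emph{minimal disclosure} policy and inefficient ones under more transparent policies. These results leave open the worst-case question. Does hiding the outcomes improve the welfare of \emph{every} equilibrium, and if so, by how much?

We answer this question up to constant factors: for identical items, hiding the outcomes reduces the price of anarchy to its square root. Under minimal disclosure a losing bidder learns nothing as long as she keeps losing. To monitor her rival, a strong bidder therefore has to win an item from time to time. If strong bidders win often, the welfare is high. If they win rarely, there are long stretches in which a deviator can take every item before any of them notices. The two effects balance at the square root.

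There are two difficulties in making this precise. First, a deviation that lasts many rounds \emph{is} noticed, by the bidders whom it displaces, and they may react in any way. We show that they cannot pass the news to a strong bidder while the deviator keeps bidding. Second, for the lower bound the threats have to be credible, although the bidders have different information and the game has a known last round.

\subsection{Our Results}

Throughout, bidders do not bid above their marginal values. Our upper bounds hold for every Bayes-Nash equilibrium, with any number of bidders, arbitrarily correlated types, and continuous or discrete bids.

In Section~\ref{sec:identical} we consider identical items and bidders with decreasing marginal values who want at most $d$ items each. Under minimal disclosure the price of anarchy is at most $12\sqrt d$. To our knowledge this is the first guarantee for sequential first price auctions with many multi-unit bidders that is sublinear in the demand. We give a matching lower bound of $\sqrt d/63$ for sequential equilibria. The same strategies form a Nash equilibrium whatever else the seller discloses, so minimal disclosure is optimal in the worst case, up to a constant factor. If the bids are announced with a delay of $D$ rounds, the price of anarchy is $\Theta(\sqrt d+d/D)$. A delay of $\sqrt d$ rounds is thus as good as permanent secrecy.

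In Section~\ref{sec:hetero} we consider $m$ heterogeneous items and submodular bidders. Now a bidder can monitor her rival cheaply, by winning items that are worth little to her. If a bidder's marginal values for different items are within a factor $\kappa$ of each other, the price of anarchy under minimal disclosure is $\Theta(\min\{m,\sqrt{\kappa m}\})$. In particular, hiding the outcomes does not help for general submodular valuations.

Our lower bounds use a positive bid increment. It may be as small as $2^{-\sqrt m}$, except in the tight bound for delayed announcements, where it is fixed. They also use punishments in which a bidder bids her full value. We do not know whether the upper bounds are tight for exactly continuous bids, or for equilibria in undominated strategies.

\subsection{Related Work}

Paes Leme, Syrgkanis and Tardos \cite{PST} introduced the price of anarchy of sequential auctions. They proved a bound of $2$ for pure subgame perfect equilibria with unit-demand bidders, and showed that there is no constant bound for submodular bidders. Syrgkanis and Tardos \cite{ST} obtained constant bounds for unit-demand bidders and for matroid auctions under incomplete information. The linear lower bounds of \cite{FLS,HM} were discussed above. Hassidim and Mansour \cite{HM} also prove an $O(m)$ upper bound for subadditive bidders.

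For identical items, earlier positive results with multi-unit demand concern two bidders with complete information, in the model of Gale and Stegeman \cite{GS}. With decreasing marginal values, equilibria then achieve a $1-1/e$ fraction of the optimal welfare \cite{AV}. The same holds under the no-overbidding rule that we adopt \cite{ALV}. Better guarantees for many bidders have been obtained by changing the format. Examples are running the auctions simultaneously \cite{FFGL}, and letting the winner of a round buy any number of items \cite{DMS}. We keep the format and change only what the bidders are told.

Our proofs build on several earlier ideas. Deviations that follow the equilibrium up to a chosen round come from \cite{PST,ST}. The matroid analysis of \cite{ST} uses a deviation that the other bidders cannot see until the deviator wins. Ours has to stay hidden from the strong bidders while she wins many times. In the lower bounds, the two additive bidders who abstain in return for a final reward are taken from \cite{FLS}. The reward is sustained by multiple stage equilibria, in the manner of Beno\^{\i}t and Krishna \cite{BK}. Passing a punishment from one player to the next resembles the contagion strategies of Kandori \cite{Kandori}.

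\section{An Illustrative Example and Preliminaries}
\label{sec:prel}

We begin with an example of what goes wrong when outcomes are public. The same market is used in all of our lower bounds.

There are three bidders $a,b,c$ and an even number $m$ of items. Item $t$ is sold in round $t$. Bids are multiples of $\delta=2^{-g}$, where $g\ge2$ is an integer, and a bidder may abstain. Bidders $a$ and $b$ are additive and both have value $w_t$ for item $t$. We call each the \emph{rival} of the other. Bidder $c$ has value $0$ for everything. Ties go to $c$. Otherwise they go to $a$ in odd rounds and to $b$ in even rounds.

A \emph{schedule} prescribes one of two kinds of play for each round.
\begin{itemize}
\item In an \emph{idle round}, $c$ bids $0$ and wins, while $a$ and $b$ abstain.
\item In a \emph{duel} at price $p_t$, both $a$ and $b$ bid $p_t$ and $c$ abstains. The duel is won by its \emph{owner}, who is $a$ if $t$ is odd and $b$ if $t$ is even. Its \emph{margin} is $x_t=w_t-p_t$.
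\end{itemize}
Duels come in \emph{pairs}: an odd round and the next round, with the same value and price. Every schedule ends with a \emph{ladder} of $g+1$ pairs whose margins are $1,\frac12,\frac14,\dots,\delta$, in this order.

For the example let $w_t=1$ for all $t$, so that the optimal welfare is $m$. Suppose that the bids of round $t$ are announced before round $t+D$. The case $D=1$ is the usual model with public outcomes. The proof of the next theorem is in Appendix~A.

\begin{theorem}\label{thm:example}
Let $m\ge 2(g+D)$. Consider the schedule that consists of idle rounds, then $D-1$ pairs at price $0$, and then the ladder. It is the outcome of a Nash equilibrium, which is subgame perfect if $D=1$. Its welfare is $2(g+D)$.
\end{theorem}

For instance, if $\delta=\frac14$ and $D=1$, bidder $c$ gets all but six of the items, however large $m$ is. Bidders $a$ and $b$ stay out because taking an item would start a price war in the next round, and they would lose the margins of the ladder. If outcomes are never announced, this equilibrium breaks down. Bidder $a$ can then win every idle round at price $\delta$ without changing anything that $b$ sees.

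\subsection{Sequential Auctions with Delayed Disclosure}

In general there are $n$ bidders and $m$ items, sold in rounds $1,\dots,m$. Bidder $i$ has a monotone submodular valuation $v_i$ with $v_i(\emptyset)=0$, and quasilinear utility. We write $v_i(t\mid S)=v_i(S\cup\{t\})-v_i(S)$. The profile $v$ is drawn from an arbitrary joint distribution, and bidder $i$ knows $v_i$. For $\kappa\ge1$, a valuation is \emph{$\kappa$-balanced} if
\[
v_i(t\mid S)\le\kappa\, v_i(t'\mid S)\qquad\text{for all $S$ and all $t,t'\notin S$.}
\]
Valuations over identical items are $1$-balanced.

Bids are either arbitrary nonnegative reals, which we denote by $\delta=0$, or nonnegative multiples of an increment $\delta>0$. So that the increment does not itself prevent trade, we assume that every positive marginal value is at least $3\delta$. In round $t$, a bidder who holds $S$ either abstains or bids at most $v_i(t\mid S)$. This \emph{no-overbidding} rule applies after every history. The highest bidder wins and pays her bid. Ties are broken by an order fixed in advance for each round, and the item is unsold if everyone abstains.

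Each bidder learns at once whether she won. With \emph{delay} $D$, the bids of round $t$ are announced to everyone just before round $t+D$. Nothing else is revealed. Minimal disclosure is the case $D=\infty$.

\subsection{Equilibria and Efficiency}

A strategy maps a bidder's valuation, private random seed and observations to her next action. A profile is a \emph{Bayes-Nash equilibrium} if no bidder can increase her expected utility by changing her strategy. Let $\sw$ be the total value of the allocation, and let $\opt$ be the largest total value of any allocation. We assume that $\E[\opt]$ is finite. The \emph{Bayes-Nash price of anarchy} is the supremum of $\E[\opt]/\E[\sw]$ over instances and equilibria.

Upper bounds for Bayes-Nash equilibria apply to all of their refinements. For the lower bounds under minimal disclosure we use the stronger notion of \emph{sequential equilibrium} \cite{KW}, which is defined for finite games. It consists of strategies and beliefs. The two must be \emph{consistent}, meaning that they are the limit of completely mixed strategies and the beliefs derived from these by Bayes' rule. In addition, each player's strategy must be optimal at each of her information sets, given her beliefs. We use the one-shot deviation principle \cite{HJS}: in a finite game with perfect recall, consistent strategies and beliefs form a sequential equilibrium if no player can gain, at any of her information sets, by changing her action at that set alone.

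\section{Identical Items}
\label{sec:identical}

In this section $v_i(S)=f_i(|S|)$, where $f_i$ is nondecreasing and concave. We say that demands are at most $d$, where $1\le d\le m$, if $f_i(k)=f_i(d)$ for all $i$ and all $k\ge d$.

\subsection{Bayes-Nash Price of Anarchy}

We first describe the deviation. We do so for general valuations, since it is used again in Section~\ref{sec:hetero}.

Fix a Bayes-Nash equilibrium. A \emph{window} is a set $J$ of consecutive rounds. For each marginal value $\mu$ choose an admissible bid $\beta(\mu)\in[\mu/3,\,2\mu/3]$. One exists because $\mu=0$ or $\mu\ge3\delta$. The \emph{$J$-deviation} of bidder $i$ is the following strategy.
\begin{itemize}
\item Before $J$, play the equilibrium strategy.
\item In a round $t\in J$, when holding $S$, bid $\beta(v_i(t\mid S))$.
\item After $J$, abstain.
\end{itemize}

We compare runs of the auction with the same valuations and the same random seeds. Let $T_i^J$ be the final bundle of bidder $i$ when she alone switches to her $J$-deviation. In the equilibrium run, the \emph{gain} of a round is the winner's marginal value for the item at that time, or $0$ if the item is unsold. Let $P_J$ be the largest gain of a round in $J$. The gains of all rounds add up to $\sw$, so
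\begin{equation}\label{eq:gains}
\sum_{J\in\mathcal J}P_J\le\sw\qquad\text{for every family $\mathcal J$ of disjoint windows.}
\end{equation}

\begin{lemma}\label{lem:window}
Suppose that all valuations are $\kappa$-balanced, and let $J$ be a window of at most $D$ rounds. Then
\begin{enumerate}
\item[(i)] $\E\big[\sum_i v_i(T_i^J)\big]\le 3\,\E[\sw]$;
\item[(ii)] in every realization, $v_i(j\mid T_i^J)\le 3\kappa P_J$ for every bidder $i$ and every $j\in J\setminus T_i^J$.
\end{enumerate}
If $J$ is a single round, both statements hold with $\kappa=1$ for arbitrary submodular valuations.
\end{lemma}

\begin{proof}
Fix $i$ and write $T=T_i^J$. The equilibrium run and the deviation run coincide before $J$.

(i) Let $u_i$ and $\pi_i$ be the utility and the total payment of $i$ in the equilibrium run. In the deviation run she pays at most $\pi_i$ before $J$. For each item that she wins in $J$ she pays at most two thirds of its marginal value, so her payments in $J$ are at most $\frac23v_i(T)$. Her utility is therefore at least $\frac13v_i(T)-\pi_i$. The equilibrium condition gives $\E[u_i+\pi_i]\ge\frac13\E[v_i(T)]$. Summing over $i$ proves (i), since $\sum_i(u_i+\pi_i)=\sw$.

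(ii) Suppose that $j\in J\setminus T$ and $v_i(j\mid T)>3\kappa P_J$. We show that $i$ wins round $j$ in the deviation run, which is a contradiction.

In a round $t\le j$ of $J$, bidder $i$ holds a set $S\subseteq T$ that contains neither $t$ nor $j$. By balance and submodularity,
\[
v_i(t\mid S)\ge v_i(j\mid S)/\kappa\ge v_i(j\mid T)/\kappa>3P_J .
\]
So she bids more than $P_J$ in each of these rounds. In round $j$ she bids at least $v_i(j\mid T)/3>\kappa P_J$.

Call a bidder $k\ne i$ \emph{quiet} if she wins no round of $J$ in the equilibrium run. In that run, every bid in $J$ is at most the winning bid of its round, and hence at most $P_J$ by no-overbidding. We claim that in every round $t\le j$ of $J$, a quiet bidder acts in the same way in both runs, and loses in both. By induction on $t$, her own actions and outcomes before round $t$ are the same in both runs. The announcements that she has heard are also the same, since they concern rounds up to $t-D$, which precede $J$. So she takes the same action, which is to abstain or to bid at most $P_J$. As $i$ bids more than $P_J$, she loses. This proves the claim.

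Now let $k\neq i$ be a bidder who is not quiet. Let $S_k$ be her bundle at the start of $J$, which is the same in both runs. Let $t'$ be the first round of $J$ that she wins in the equilibrium run. Then $v_k(t'\mid S_k)\le P_J$, and so $v_k(j\mid S_k)\le\kappa P_J$ by balance. In round $j$ of the deviation run she holds a superset of $S_k$. By submodularity and no-overbidding she bids at most $\kappa P_J$, whatever she has observed.

Thus no other bid in round $j$ exceeds $\kappa P_J$, and $i$ wins.

Finally, suppose that $J=\{j\}$. Then all other bidders act in round $j$ as in the equilibrium run, and bid at most $P_J$. So $i$ wins whenever $v_i(j\mid T)>3P_J$. Neither this argument nor the proof of (i) uses balance.
\end{proof}

The deviation does not depend on the other bidders' types, which is why they may be correlated.

\begin{theorem}\label{thm:identical}
With identical items, demands at most $d$ and delay $D$, the Bayes-Nash price of anarchy is at most $12\sqrt d+3d/D$. Under minimal disclosure it is at most $12\sqrt d$.
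\end{theorem}

\begin{proof}
Let $\ell$ be an integer with $1\le\ell\le\min\{d,D\}$, and put $\theta=\ell/d$. Choose $q=\lfloor m/\ell\rfloor\ge m/(2\ell)$ disjoint windows of $\ell$ rounds each. Fix a realization. Let $k_i$ be the number of items that bidder $i$ receives in an optimal allocation. We may assume that $k_i\le d$, and we have $\sum_ik_i\le m$. Extend $f_i$ to $[0,m]$ by linear interpolation.

We claim that for each chosen window $J$ and each bidder $i$,
\begin{equation}\label{eq:concave}
\theta f_i(k_i)\le f_i(\theta k_i)\le f_i(|T_i^J|)+3P_J\,\theta k_i .
\end{equation}
The first inequality follows from concavity and $f_i(0)=0$. For the second there are two cases. If $J\subseteq T_i^J$, then $|T_i^J|\ge\ell\ge\theta k_i$, and monotonicity suffices. Otherwise Lemma~\ref{lem:window}(ii), with $\kappa=1$, shows that the slope of $f_i$ to the right of $|T_i^J|$ is at most $3P_J$. This also gives the inequality.

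Summing \eqref{eq:concave} over the bidders yields
\[
\theta\cdot\opt\le\sum_i v_i(T_i^J)+3\theta m P_J .
\]
Now average over the $q$ windows and take expectations. By Lemma~\ref{lem:window}(i) and \eqref{eq:gains},
\[
\theta\,\E[\opt]\le 3\,\E[\sw]+\frac{3\theta m}{q}\,\E[\sw]\le(3+6\theta\ell)\,\E[\sw].
\]
So the price of anarchy is at most $3d/\ell+6\ell$. If $D\ge\lfloor\sqrt d\rfloor$, take $\ell=\lfloor\sqrt d\rfloor\ge\sqrt d/2$, which gives $12\sqrt d$. Otherwise take $\ell=D$, which gives at most $3d/D+6\sqrt d$.
\end{proof}

The proof uses little about the payment rule, and nothing about what the winner of a round is told.

\begin{corollary}
Theorem~\ref{thm:identical} holds for every payment rule under which losers pay nothing and the winner pays at most her bid, even if the winner immediately sees all bids of the round. In particular, it holds for sequential second price auctions without overbidding.
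\end{corollary}

\subsection{Inefficiency under Minimal Disclosure}
\label{sec:lower}

To match the upper bound we repair the example of Section~\ref{sec:prel} by letting $a$ and $b$ win an item at regular intervals. Bidder $c$ notices any deviation in an idle round, and he reports it by taking these items away from them.

The construction has two parameters. One is an even integer $L\ge2$. The other is a power of two $\lambda$ with $4\delta\le\lambda\le1$. For identical items we take $\lambda=1$; smaller values are used in Section~\ref{sec:hetero}. The schedule has three parts, in this order.
\begin{enumerate}
\item A sequence of \emph{blocks}. A block consists of $L$ idle rounds with $w_t=1$, followed by a pair of duels with $w_t=\lambda$ and price $0$. We call these two duels \emph{checks}. The first block may have a smaller even number of idle rounds, so that there are $m$ rounds in total.
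\item $L+1$ pairs of duels with $w_t=1$ and price $0$.
\item The ladder. A duel with margin $x$ has $w_t=\max\{\lambda,x\}$ and price $w_t-x$.
\end{enumerate}

\begin{lemma}\label{lem:seq}
Under minimal disclosure, this schedule is the outcome of a sequential equilibrium. The same strategies form a Nash equilibrium if the bidders receive any further information about past play.
\end{lemma}

The proof is in Appendix~B. The idea is that a bidder who takes an idle item is found out by the end of the block. She gains at most $L+2$, and she loses at least this much in parts 2 and 3.

\begin{lemma}\label{lem:count}
Let $m\ge1024$ be even. Let $\kappa\le m$ be a power of two, and let $\delta=2^{-g}$ with $4\kappa\le 2^g\le2^{\sqrt m}$. Put $\lambda=1/\kappa$ and $L=2\lceil\sqrt{m/\kappa}\rceil$. Then the schedule satisfies $\opt/\sw\ge\sqrt{\kappa m}/63$.
\end{lemma}

\begin{proof}
Let $s=\sqrt{m/\kappa}$, so that $1\le s\le\sqrt m$ and $2s\le L\le2s+2$. Parts 2 and 3 take $2(L+g+2)\le6\sqrt m+8\le m/4$ rounds. Hence part 1 has an even number $m'\ge3m/4$ of rounds. It consists of $r=\lceil m'/(L+2)\rceil\le m'/4+1$ blocks. There are $m'-2r\ge m'/2-2\ge m/3$ idle rounds, and so $\opt\ge m/3$.

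Only duels contribute to the welfare. The checks contribute $2r\lambda\le2\lambda(m/L+1)\le s+2$. Part 2 contributes $2(L+1)\le4s+6$. The ladder contributes at most $2\lambda(g+1)+4\le2s+6$, since $\lambda g\le\sqrt m/\kappa\le s$. Therefore $\sw\le7s+14\le21s$, and $\opt/\sw\ge m/(63s)=\sqrt{\kappa m}/63$.
\end{proof}

When $\kappa=1$, every item has $w_t=1$. Taking $m=d$ in the two lemmas gives the lower bound.

\begin{theorem}\label{thm:lower}
Let $d\ge1024$ be even and let $\delta=2^{-g}$ with $2\le g\le\sqrt d$. There is a complete information instance with $d$ identical items and three additive bidders that has, under minimal disclosure, a sequential equilibrium with $\opt/\sw\ge\sqrt d/63$.
\end{theorem}

\begin{corollary}\label{cor:delay}
Fix an increment $\delta=2^{-g}$ with $g\ge2$. With identical items, demands at most $d$ and delay $D$, the Bayes-Nash price of anarchy is $\Theta(\sqrt d+d/D)$.
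\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:identical}. For the lower bound we may assume that $d$ is large and even. By the second sentence of Lemma~\ref{lem:seq}, the bound of Theorem~\ref{thm:lower} holds for Nash equilibria with every delay. If $D\le\sqrt d$, Theorem~\ref{thm:example} with $m=d$ also gives a lower bound of $d/(2(g+D))=\Omega(d/D)$.
\end{proof}

\section{Heterogeneous Items}
\label{sec:hetero}

When the items differ, the checks can use items of low value, and monitoring contributes less to the welfare. We show that the balance parameter $\kappa$ measures this effect exactly, up to constant factors.

\subsection{Bayes-Nash Price of Anarchy}

\begin{theorem}\label{thm:hetero}
With $m$ items, $\kappa$-balanced submodular valuations and minimal disclosure, the Bayes-Nash price of anarchy is at most $12\min\{m,\sqrt{\kappa m}\}$. For arbitrary submodular valuations and any delay it is at most $3m+3$.
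\end{theorem}

\begin{proof}
Partition the rounds into $\lceil m/\ell\rceil$ windows of at most $\ell$ rounds each. Fix a realization, and let $(O_1,\dots,O_n)$ be an optimal allocation. By monotonicity, submodularity and Lemma~\ref{lem:window}(ii),
\[
v_i(O_i\cap J)\le v_i(T_i^J)+\sum_{j\in(O_i\cap J)\setminus T_i^J}v_i(j\mid T_i^J)\le v_i(T_i^J)+3\kappa P_J\,|O_i\cap J| .
\]
Submodular valuations are subadditive, so $v_i(O_i)\le\sum_Jv_i(O_i\cap J)$. Also $\sum_i|O_i\cap J|\le\ell$ for each window. Summing over bidders and windows gives
\[
\opt\le\sum_J\sum_iv_i(T_i^J)+3\kappa\ell\sum_JP_J .
\]
By Lemma~\ref{lem:window}(i) and \eqref{eq:gains}, the price of anarchy is at most $3\lceil m/\ell\rceil+3\kappa\ell$.

For $\ell=1$ the lemma holds with $\kappa=1$ for all submodular valuations and all delays, and we get $3m+3$. This also proves the first statement when $\kappa>m$. If $\kappa\le m$, take $\ell=\lceil\sqrt{m/\kappa}\rceil\le2\sqrt{m/\kappa}$. Then $\lceil m/\ell\rceil$ and $\kappa\ell$ are both at most $2\sqrt{\kappa m}$.
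\end{proof}

\subsection{Inefficiency with Cheap Monitoring}

In the instance of Section~\ref{sec:lower} with $\lambda=1/\kappa$, the values of $a$ and $b$ lie between $1/\kappa$ and $1$, and those of $c$ are all $0$. So all three valuations are $\kappa$-balanced. Lemmas~\ref{lem:seq} and~\ref{lem:count} give the following.

\begin{theorem}\label{thm:heterolower}
Let $m$, $\kappa$ and $\delta$ be as in Lemma~\ref{lem:count}. There is a complete information instance with $m$ items and three $\kappa$-balanced additive bidders that has, under minimal disclosure, a sequential equilibrium with $\opt/\sw\ge\sqrt{\kappa m}/63$.
\end{theorem}

For a general $\kappa\ge1$, apply the theorem with the largest power of two that is at most $\min\{\kappa,m\}$. Together with Theorem~\ref{thm:hetero}, this shows that the price of anarchy under minimal disclosure, in the worst case over bid increments, is $\Theta(\min\{m,\sqrt{\kappa m}\})$.

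\section*{Appendix A: Proof of Theorem \ref{thm:example}}

We first record two facts that hold for both of our schedules. For $i\in\{a,b\}$, let $U_i(t)$ be the total margin of the duels owned by $i$ in rounds $t,\dots,m$. This is her utility from round $t$ on if the schedule is followed.

The ladder gives each of $a$ and $b$ a total margin of $2-\delta$. The pairs that follow the ladder pair of margin $x$ give each of them $x/2+x/4+\dots+\delta=x-\delta$. No margin exceeds $1$. Hence
\begin{equation}\label{eq:ladder}
U_i(t+1)\ge x_t-\delta\qquad\text{for every duel $t$ and each $i\in\{a,b\}$.}
\end{equation}

Next, consider a duel $t$ in which the rival of $i$ and bidder $c$ act as scheduled. If $i$ owns the duel, she must bid at least $p_t$ to win it. If she does not, she must bid at least $p_t+\delta$, and her utility from the round is at most $x_t-\delta$. In either case exactly one of $a$ and $b$ wins. So if the outcome of $i$ differs from the schedule, then so does the outcome of her rival.

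We can now prove the theorem. Bidder $c$ always follows the schedule. Each of $a$ and $b$ follows it until she learns, from her own outcomes or from an announcement, that some round did not go to its scheduled winner. From then on she bids $1$ in every round.

Every strategy gives $c$ utility $0$, so he cannot gain by deviating. Consider a pure deviation by $i\in\{a,b\}$. Until the first round $t$ in which the winner differs from the schedule, she earns at most her scheduled utility. If there is no such round, she does not gain. Otherwise there are two cases.
\begin{itemize}
\item If $t$ is a duel, her rival notices at once and bids $1$ in all later rounds. From round $t$ on, $i$ earns at most $x_t-\delta\le U_i(t)$, by \eqref{eq:ladder}.
\item If $t$ is idle, her rival bids $1$ from round $t+D$ on, at the latest. From round $t$ on, $i$ earns at most $D$, whereas $U_i(t)=(D-1)+(2-\delta)\ge D$.
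\end{itemize}
So the profile is a Nash equilibrium. Its welfare is the number of duels, which is $2(D-1)+2(g+1)=2(g+D)$.

If $D=1$, the same argument applies in every subgame in which all winners so far were as scheduled. In any other subgame $a$ and $b$ both bid $1$ forever, and neither can obtain positive utility. Hence the equilibrium is subgame perfect. \qed

\section*{Appendix B: Proof of Lemma \ref{lem:seq}}

The game is finite and has perfect recall. In round $t$, each of $a$ and $b$ can abstain or bid any of $0,\delta,\dots,w_t$, and $c$ can abstain or bid $0$. These action sets do not depend on the history.

\paragraph{Strategies.}
Bidder $c$ is \emph{calm} until the first time that he fails to win an idle round, and is \emph{alarmed} from then on. When calm he follows the schedule. When alarmed he bids $0$ in every round.

Each of $a$ and $b$ is in one of three modes, determined by her own history. She starts in \emph{peace}. If she is in peace, her mode is updated as follows.
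\begin{itemize}
\item After an idle round she stays in peace if she abstained, or if she bid $0$ and lost. Otherwise she is \emph{free} for the rest of the game.
\item After a duel she stays in peace if her outcome was as scheduled, that is, if she won her own duel or lost her rival's. Otherwise she is at \emph{war} for the rest of the game.
\end{itemize}
In peace she follows the schedule. At war she bids $w_t$ in every round $t$. If all bidders act as prescribed, the schedule is played.

We define the actions of a free bidder, and all beliefs, by the usual limit of perturbed games \cite{Selten,KW}. For small $\eps>0$ let $\eps_t=\eps^{4^{m-t}}$, so that $\eps_{t-1}=\eps_t^4$. The perturbed game restricts play in round $t$ as follows.
\begin{itemize}
\item A bidder in peace or at war takes each action other than the prescribed one with probability $\eps_t$.
\item Bidder $c$ takes the action other than the prescribed one with probability $\eps_t^2$.
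\item A free bidder may use any mixed action that gives each action probability at least $\eps_t$.
\end{itemize}
We call a departure from a prescribed action a \emph{tremble}.

Treat each information set of a free bidder as a separate agent who has that bidder's payoff. By Nash's theorem the game among these agents has an equilibrium. This gives a completely mixed profile for each $\eps$. Let $\eps\to0$ along a sequence on which the profiles and the induced beliefs converge. The limit strategies and beliefs are consistent, and they agree with the prescriptions above. By continuity, no free bidder can gain by changing her action at a single information set. Bidder $c$ has utility $0$ in every outcome. By the one-shot deviation principle, it remains to verify optimality in peace and at war.

\paragraph{Beliefs.}
Let $h_t$ be an information set of $i\in\{a,b\}$ at the start of round $t$, at which she is in peace or at war. If she is in peace, let $G_t$ be the event that her rival is in peace and $c$ is calm. If she is at war, let $G_t$ be the event that her rival is at war. We claim that in the perturbed game
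\begin{equation}\label{eq:belief}
\Pr[\,\neg G_t\mid h_t\,]=O(\eps_{t-1}),
\end{equation}
where the implied constant does not depend on $\eps$. In the limit, $i$ is then certain of $G_t$.

For $t=1$ the probability is $0$. Let $h_{t+1}$ be an information set in peace or at war. It extends an information set $h_t$ of one of these two kinds by an action of $i$ and an outcome $o$, which is a win or a loss. Below we condition throughout on $h_t$ and on this action.

Some pair of actions of the other two bidders produces $o$. After any history, this pair has probability at least $\eps_t\cdot\eps_t^2$. By induction,
\[
\Pr[\,\neg G_t\mid o\,]=O(\eps_{t-1}/\eps_t^3)=O(\eps_t).
\]
It therefore suffices to show that
\begin{equation}\label{eq:step}
\Pr[\,\neg G_{t+1}\text{ and }o\mid G_t\,]=O(\eps_t)\cdot\Pr[\,o\mid G_t\,].
\end{equation}
There are four cases.
\begin{enumerate}
\item \emph{Bidder $i$ is at war at $h_t$.} A rival at war stays at war, so the left side is $0$.
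\item \emph{She is in peace and round $t$ is idle.} Since she is not free at $h_{t+1}$, she abstained or bid $0$, and she lost. If neither of the others trembles, $c$ wins the round, and both $o$ and $G_{t+1}$ occur. This has probability $1-O(\eps_t)$, which gives \eqref{eq:step}.
\item \emph{She is in peace, round $t$ is a duel, and she abstained.} Then she loses for certain. If neither of the others trembles, her rival wins. The outcomes of $a$ and $b$ are then both as scheduled or both not, so the two bidders move to the same mode. Bidder $c$ stays calm. Hence $G_{t+1}$ fails with probability $O(\eps_t)$.
\item \emph{She is in peace, round $t$ is a duel, and she made a bid.} If $c$ does not tremble, he abstains and exactly one of $a$ and $b$ wins, so $G_{t+1}$ holds as in case 3. The left side of \eqref{eq:step} is thus at most $\eps_t^2$. We check that $\Pr[o\mid G_t]=\Omega(\eps_t)$. If $o$ is a win, it occurs when $c$ and the rival both abstain. If $o$ is a loss, it occurs when $c$ abstains and the rival bids $w_t$. Indeed, a bid of $i$ that beats $w_t$ equals $w_t>0$ and has priority over the rival, so it could not have lost.
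\end{enumerate}
This proves \eqref{eq:belief}.

\paragraph{Optimality at war.}
A bidder at war is certain that her rival bids $w_t$ in every remaining round $t$. No strategy gives her positive utility, and bidding $w_t$ gives her $0$.

\paragraph{Optimality in peace.}
Let $i$ be in peace at the start of round $t_0$. She is certain that her rival is in peace and that $c$ is calm, so the prescribed strategy gives her $U_i(t_0)$ from then on. Consider any other pure continuation strategy.

As long as she stays in peace, her rival stays in peace and $c$ stays calm. In these rounds she wins only her own duels, and pays at least the scheduled prices. So she can gain only by leaving peace, say in round $t$. It suffices to show that she earns at most $U_i(t)$ from round $t$ on.

Suppose that round $t$ is a duel. By the facts at the start of Appendix~A, she earns at most $x_t-\delta$ in this round, and her rival goes to war as well. She earns nothing afterwards, and \eqref{eq:ladder} gives the bound.

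Suppose that round $t$ is idle. A bid of $0$ loses to $c$, so she made a positive bid, and $c$ becomes alarmed. Her rival keeps abstaining in the idle rounds of the block, and so is never free. If the rival is still in peace at her own check in this block, she bids $0$ there. She loses, because $c$ also bids $0$ and wins ties. In any case the rival is at war by the end of the block, and $i$ earns nothing after that. The block has at most $L+2$ items, each worth at most $1$. On the other hand, parts 2 and 3 of the schedule give
\[
U_i(t)\ge(L+1)+(2-\delta)\ge L+2 .
\]
So this deviation is not profitable either, and we have a sequential equilibrium.

\paragraph{Further disclosure.}
The strategies depend only on each bidder's own actions and outcomes, so they remain available when more is disclosed. If $i\in\{a,b\}$ alone deviates, her rival is never free. The rival and $c$ then respond deterministically to the actions of $i$, so further information about past play tells her nothing new. The argument for peace, applied with $t_0=1$, shows that she cannot gain. Bidder $c$ always has utility $0$. Hence the profile is still a Nash equilibrium. \qed

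\end{document}
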